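\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremnonum}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\dd}{\underline{d}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hX}{\widehat{\mathcal{X}}}
\newcommand{\cH}{\mathcal{H}}
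\newcommand{\bC}{\overline{C}{}^1}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title{Tree normal forms for generic indecomposables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the generic indecomposable representation for every positive root of an arbitrary quiver, apart from proper multiples of isotropic roots: it is the general representation preserving a suitable flag. We deduce that it can be presented by a tree together with as many further arrows as the degree of Kac's counting polynomial. We also show that its moduli space is birational to that of a loop quiver, which extends Schofield's birational classification to non-Schur roots.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines what a generic indecomposable representation of a quiver looks like. Kac proved that the dimension vectors of the indecomposables of a quiver $Q$ are its positive roots. For each such root $\dd$, exactly one irreducible family of indecomposables has the largest possible number $p(\dd)=1-\langle \dd,\dd\rangle$ of parameters. This family accounts for the leading term $q^{p(\dd)}$ of the polynomial $A_Q(\dd,q)$ counting absolutely indecomposables over $\mathbb{F}_q$. We write $Y_{\dd}$ for its closure in the space $R(\dd)$ of all representations. If $\dd$ is a Schur root, then $Y_{\dd}=R(\dd)$. For any other root a general representation is decomposable, and Kac's counting argument does not say where $Y_{\dd}$ lies.

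Kac conjectured that the isomorphism classes of indecomposables are paved by affine cells \cite[Conjecture~3]{Kac83}, and Kinser asked when these cells can be organized around tree modules \cite{Kin13}; see also \cite{KW19}. Most of the evidence concerns Schur roots. Schofield showed that their moduli spaces are birational to those of loop quivers \cite{Sch01}. Tree modules were found by Ringel for real Schur roots \cite{Rin98}, and by Weist for imaginary Schur roots and isotropic roots \cite{Wei12}. Some non-Schur roots can be reached with Ringel's universal extensions \cite{Rin80,Wie08}. The work closest to ours is that of Franzen and Weist \cite{FW15}, who use Schubert calculus to obtain families of the expected size for certain non-Schur roots of quivers with three vertices. To our knowledge there has been no construction for general imaginary roots.

Our main theorem supplies one. A \emph{flag type} is a sequence $u=(u_1,\dots,u_s)$ of dimension vectors. We let $R(u)\subseteq R(u_1+\dots+u_s)$ be the space of representations by block upper triangular matrices with diagonal blocks of these sizes, and $P(u)$ the corresponding parabolic subgroup of the base change group.

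\begin{theoremnonum}
Let $Q$ be a finite quiver, with loops and oriented cycles allowed. Let $\dd=m\alpha$ be a positive root, with $\alpha$ indivisible, and assume that $m=1$ if $\alpha$ is isotropic.
\begin{enumerate}
\item[(a)] There is a flag type $u$ such that, over every algebraically closed field, a general point of $R(u)$ is indecomposable and
\[
Y_{\dd}=\GL(\dd)\cdot R(u).
\]
Over $\C$, the map $\GL(\dd)\times_{P(u)}R(u)\to Y_{\dd}$ is a resolution of singularities.
\item[(b)] Over every algebraically closed field, there is a quiver over $Q$, consisting of a tree and $p(\dd)$ further arrows, with the following property. Up to isomorphism, a general point of $Y_{\dd}$ is obtained by putting $1$ on the arrows of the tree and scalars on the other arrows, and pushing forward to $Q$.
\item[(c)] There is an isomorphism of fields $\C(Y_{\dd})^{\GL(\dd)}\simeq \C(\Mat_m^{\,p(\alpha)})^{\GL_m}$ over $\C$. In particular, the generic indecomposables of an indivisible root have a rational moduli space.
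\end{enumerate}
\end{theoremnonum}

The assumption on $m$ cannot be dropped (Example~\ref{ex:jordan}). The scalars on a spanning tree can always be rescaled to $1$, so the number of arrows in (b) is as small as possible. Thus the degree of $A_Q(\dd,q)$ is the least number of independent cycles needed to present the generic indecomposable. Part (c) proves the birational form of Kac's conjecture for the top cell when $\dd$ is indivisible. For the other roots in the theorem, it reduces this question to loop quivers.

The flag is found in Section~\ref{sect:flag}, using homomorphisms between independent generic modules over a deformed preprojective algebra. This is first done for large multiples of $\alpha$. In Section~\ref{sect:main} we descend to $\dd$ and prove the theorem. The last section contains examples and questions. We do not prove that the tree in (b) can be chosen to present an indecomposable on its own. Ringel's question on the existence of tree modules and Kinser's proposed lower bound $A_Q(\dd,1)$ for their number are therefore not settled here.

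\section{Background}

\subsection{Quiver representations}
The ground field is $\C$ unless we say otherwise. A property holds for a \emph{general} point if it holds on a dense open subset. An arrow $a\in Q_1$ has tail $ta$ and head $ha$. The Euler form is $\langle\beta,\gamma\rangle=\sum_{v\in Q_0}\beta_v\gamma_v-\sum_{a\in Q_1}\beta_{ta}\gamma_{ha}$, and $(\beta,\gamma)=\langle\beta,\gamma\rangle+\langle\gamma,\beta\rangle$. Pushing forward along a morphism of quivers means taking direct sums over its fibers, so the arrows in (b) are just positions of matrix entries.

For representations $M=(x_a)$ and $M'=(x'_a)$, put $C^0(M,M')=\bigoplus_v\Hom(M_v,M'_v)$ and
\[
C^1(M,M')=\bigoplus_a\Hom(M_{ta},M'_{ha}),\qquad
\bC(M,M')=\bigoplus_a\Hom(M_{ha},M'_{ta}).
\]
Define $\delta\colon C^0\to C^1$ and $\partial\colon \bC\to C^0$ by
\[
(\delta\phi)_a=x'_a\phi-\phi x_a,\qquad \partial\eta=\sum_a(x'_a\eta_a-\eta_ax_a).
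\]
The kernel and cokernel of $\delta$ are $\Hom_Q(M,M')$ and $\Ext^1_Q(M,M')$. We set $N(M,M')=\ker\partial$. The spaces $\bC(M',M)$ and $C^1(M,M')$ are dual under $\tr(\eta z):=\sum_a\tr(\eta_az_a)$, and
\begin{equation}\label{eq:adjoint}
\tr(\eta\,\delta\phi)=-\tr((\partial\eta)\,\phi).
\end{equation}
In particular $N(M',M)$ is the annihilator of the image of $\delta$.

\subsection{Roots}
The Weyl group is generated by the reflections in the coordinate vectors $\epsilon_v$ of the loop-free vertices, and the real roots are the conjugates of these vectors. The \emph{fundamental region} consists of the nonzero dimension vectors $\beta$ with connected support and $(\beta,\epsilon_v)\le 0$ for all $v$. Their conjugates are the positive imaginary roots. Roots have connected support. A root is real if $p=0$, imaginary if $p\geq1$, and \emph{isotropic} if $p=1$. Every positive root is a multiple of an indivisible root, and only imaginary roots have proper multiples which are roots. For the following, see \cite[Theorem~C]{Kac82}, \cite{Kac83} and \cite{KR86}.

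\begin{theorem}[Kac]\label{thm:kac}
Work over an algebraically closed field.
\begin{enumerate}
\item There is an indecomposable of dimension vector $\dd$ if and only if $\dd$ is a positive root. In that case, each irreducible component of the set of indecomposables with $o$-dimensional orbit has dimension at most $o+p(\dd)$. Equality holds for exactly one $o$ and one component, whose closure is $Y_{\dd}$.
\item Let $\beta$ be indivisible and in the fundamental region. If $p(\beta)\ge2$, a general point of $R(r\beta)$ is indecomposable. If $p(\beta)=1$, it is a direct sum of $r$ indecomposables of dimension vector $\beta$, with no homomorphisms or extensions between different summands.
\end{enumerate}
\end{theorem}

We also record a standard property of imaginary roots.

\begin{lemma}\label{lem:roots}
Suppose a root $\gamma$ is a sum of $b\geq 2$ positive imaginary roots $\gamma_j$, and that $p(\gamma)-1\le\sum_j(p(\gamma_j)-1)$. Then $\gamma$ is a proper multiple of an isotropic root.
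\end{lemma}
\begin{proof}
The inequality says that $\sum_{i<j}(\gamma_i,\gamma_j)\geq0$. Moving $\gamma_i$ into the fundamental region shows that $(\gamma_i,\gamma_j)\le0$, so all these terms vanish. We may assume that $\gamma_1$ is in the fundamental region. Then $(\gamma_1,\epsilon_v)=0$ for each $v$ in the support of some $\gamma_j$ with $j\geq2$. If such a $v$ is outside the support of $\gamma_1$, it is therefore not adjacent to that support. Since $\gamma$ has connected support, all such $v$ lie in the support of $\gamma_1$.

Fix $j\ge2$, write $\zeta=\gamma_j$, and let $\beta$ be the restriction of $\gamma_1$ to the support $S$ of $\zeta$. Then $(\beta,\epsilon_v)\geq0$ for $v\in S$, with equality throughout only if $\beta=\gamma_1$. Now
\[
0\geq\langle\zeta,\zeta\rangle=\sum_{v\in S}\frac{(\beta,\epsilon_v)}{2\beta_v}\,\zeta_v^2+\frac12\sum_{ta,\,ha\in S}\beta_{ta}\beta_{ha}\Big(\frac{\zeta_{ta}}{\beta_{ta}}-\frac{\zeta_{ha}}{\beta_{ha}}\Big)^2 .
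\]
Hence $\zeta$ is isotropic and proportional to $\gamma_1$.
\end{proof}

\subsection{Filtered representations}
A point $M\in R(u)$ carries a flag of subrepresentations $0=F_0\subseteq F_1\subseteq\dots\subseteq F_s=M$ with $\udim F_k/F_{k-1}=u_k$. Some $u_k$ may be zero. A linear map between filtered spaces lies in $F^c$ if it sends $F_k$ into $F_{k-c}$ for all $k$. The subspaces $F^0$ and $F^1$ are each other's annihilators under trace pairings. For filtered representations, put
\[
e(M,M')=\dim F^0C^1(M,M')/\delta F^0C^0(M,M').
\]
This function is upper semicontinuous and additive in each argument. Let $\fp$ be the Lie algebra of $P(u)$, and let
\[
\pi_u\colon \GL(\dd)\times_{P(u)}R(u)\longrightarrow R(\dd),\qquad \dd=u_1+\dots+u_s,
\]
be the natural projective map. Its fiber over $M$ consists of the flags of subrepresentations of type $u$. Reineke used these maps to resolve orbit closures in Dynkin type \cite{Rei03}. The next lemma is a filtered version of Kac's canonical decomposition.

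\begin{lemma}\label{lem:decomp}
Work over an algebraically closed field, and suppose that $\pi_u$ is generically finite onto its image.
\begin{enumerate}
\item There are flag types $v_1,\dots,v_b$ with sum $u$ such that a general point of $R(u)$ is a filtered direct sum of $b$ indecomposables of these types. Each $\pi_{v_j}$ is generically finite. General points $A_j\in R(v_j)$ are indecomposable and satisfy $e(A_i,A_j)=0$ for $i\neq j$.
\item If a general $M\in R(u)$ is indecomposable, then $e(M,M)\le p(\dd)$, with equality if and only if $\pi_u$ has image $Y_{\dd}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A general $M\in R(u)$ has finitely many flags of type $u$. They are fixed by the connected group $\Aut M$, so $\End M\subseteq\fp$, and every decomposition of $M$ is filtered. Choose a dense $P(u)$-stable open set $O$ on which the number of flags is finite, the $P(u)$-orbits have maximal dimension, and the types $v_j$ of the indecomposable summands are constant. It meets $\prod_j R(v_j)$. If $x=\bigoplus A_j$ is in this intersection, then each $A_j$ is indecomposable by the Krull--Schmidt theorem, and has finitely many flags of type $v_j$.

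Let $z\in F^0C^1(A_i,A_j)$ with $i\ne j$. The points $x+tz$ with $t\neq0$ lie in one $P(u)$-orbit, whose closure contains $x$. By maximality this is the orbit of $x$. So $z$ lies in its tangent space $\delta\fp$, which proves (1).

For (2), the dimension of the image of $\pi_u$ exceeds that of the orbit of $M$ by $\dim R(u)-\dim\fp+\dim\End M=e(M,M)$. Apply Theorem~\ref{thm:kac}.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $n\geq1$. If $\pi_u$ is not generically finite, then every component of every nonempty fiber of $\pi_{nu}$ has dimension at least $n^2$. If $\pi_{nu}$ is birational onto its image, then so is $\pi_u$.
\end{lemma}
\begin{proof}
Consider pairs consisting of a point of $R(u)$ and a second flag of subrepresentations of type $u$. The group $P(u)$ has finitely many orbits on flags of graded subspaces, each containing a coordinate flag $F'$. The pairs with second flag in the orbit of $F'$ form the variety $P(u)\times_{P'}R'$, where $P'\subseteq P(u)$ and $R'\subseteq R(u)$ consist of the elements preserving $F'$. By generic smoothness, this variety dominates $R(u)$ if and only if $R'+[\fp,x]=R(u)$ for some $x\in R'$. This condition persists when we replace $u,F',x$ by $nu$, $F'\otimes\C^n$, $x\otimes1$, and the relative dimension is multiplied by $n^2$.

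If $\pi_u$ is not generically finite, one of these varieties dominates with positive relative dimension. If $\pi_u$ is not birational, one with $F'\neq F$ dominates. Both claims follow.
\end{proof}

\subsection{Deformed preprojective algebras}
Let $\lambda\in\C^{Q_0}$. A module over the deformed preprojective algebra $\Pi=\Pi^\lambda$ of \cite{CBH98} is a pair $X=(M,y)$, where $M$ is a representation of $Q$ and $y\in\bC(M,M)$ satisfies $\partial y=\lambda$. We call $X$ a \emph{lift} of $M$. The use of these modules to study indecomposables comes from \cite{CB01,CBVdB04}. We need the following results: \cite[Theorems~3.3 and~1.2]{CB01} and \cite[Theorem~5.1]{CBH98}, in that order.

\begin{theorem}[Crawley-Boevey; Crawley-Boevey and Holland]\label{thm:cb}\leavevmode
\begin{enumerate}
\item A representation of $Q$ has a lift if and only if $\lambda\cdot\udim A=0$ for each of its direct summands $A$.
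\item Let $\gamma$ be a positive root with $\lambda\cdot\gamma=0$. Suppose that $p(\gamma)>\sum p(\gamma_j)$ whenever $\gamma$ is a sum of two or more positive roots $\gamma_j$ with $\lambda\cdot\gamma_j=0$. Then the scheme of $\Pi$-modules of dimension vector $\gamma$ is reduced and irreducible of dimension $\dim R(\gamma)+p(\gamma)$, and its general point is simple.
\item If $v$ is loop-free and $\lambda_v\ne0$, there is an equivalence from $\Pi^\lambda$-modules to $\Pi^{\lambda'}$-modules which acts on dimension vectors by the reflection $s_v$. Here $\lambda'\cdot s_v\gamma=\lambda\cdot\gamma$ for all $\gamma$.
\end{enumerate}
\end{theorem}

For modules $X=(M,y)$ and $X'=(M',y')$ and a map $\xi\in\Hom_Q(M,M')$, write $[y,\xi]=y'\xi-\xi y$. These elements form a subspace
\[
D(X,X')\subseteq N(M,M'),\qquad D(X,X')\simeq\Hom_Q(M,M')/\Hom_\Pi(X,X').
\]
An extension $0\to X\to\tX\to X'\to0$ is given by off-diagonal blocks $z\in C^1(M',M)$ and $\zeta\in\bC(M',M)$ with $\partial\zeta+\sum_a(z_ay'_a-y_az_a)=0$. Call $z$ \emph{liftable} if such a $\zeta$ exists. By \eqref{eq:adjoint}, the image of $\partial$ is the annihilator of $\Hom_Q(M,M')$. Therefore
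\begin{equation}\label{eq:lift}
\text{the liftable elements of }C^1(M',M)\text{ form the annihilator of }D(X,X').
\end{equation}
Counting the solutions $(z,\zeta)$ modulo changes of splitting gives the usual formula
\begin{equation}\label{eq:ext}
\dim\Ext^1_\Pi(X',X)=\dim\Hom_\Pi(X',X)+\dim\Hom_\Pi(X,X')-(\udim X,\udim X').
\end{equation}

\subsection{Ranks of equivariant bundles}
Divisibility of ranks plays a similar role in \cite[\S3]{Sch01}. We use it in the following form.

\begin{lemma}\label{lem:div}
Let $B$ be a $\GL_r\times\GL_{r'}$-variety obtained from a point by repeatedly taking equivariant affine bundles and nonempty invariant open subsets. Suppose the center acts trivially on $B$. If the center acts with weights $(-1,1)$ on an equivariant vector bundle over $B$, then the rank of that bundle is divisible by $rr'$.
\end{lemma}
\begin{proof}
Both operations induce surjections on Grothendieck groups of equivariant coherent sheaves \cite[Theorems~2.7 and~4.1]{Tho87}, and these groups are graded by central weight. So the rank is the dimension of a virtual representation of weights $(-1,1)$. An irreducible representation of these weights is a tensor product of representations of the two factors. Finally, a representation of $\GL_r$ of weight $\pm1$ has dimension divisible by $r$, because its determinant is a power of $\det$.
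\end{proof}

\section{Constructing the Flag}\label{sect:flag}

Fix $\dd=m\alpha$ as in the main theorem. Choose $\lambda$ so that the only integer vectors $\gamma$ with $\lambda\cdot\gamma=0$ are the multiples of $\alpha$. Then a representation of dimension vector $\alpha$ has a lift exactly when it is indecomposable, and all its lifts are simple. We call the numbers $r=m,2m,4m,\dots$ \emph{levels}.

\subsection{Generic modules}
If $\alpha$ is not isotropic, let $\cX_r$ be the variety of all $\Pi$-modules of dimension vector $r\alpha$. If $\alpha$ is isotropic, let $\cX_r$ be the closure of the set of modules isomorphic to a direct sum of $r$ modules of dimension vector $\alpha$.

\begin{lemma}\label{lem:generic}
Each $\cX_r$ is irreducible, and the following hold.
\begin{enumerate}
\item For general $X,X'\in\cX_r$, every extension of $X$ by $X'$ and every self-extension of $X$ lies in $\cX_{2r}$. If $\alpha$ is imaginary, then $\Hom_\Pi(X,X')=0$.
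\item A $\GL(r\alpha)$-equivariant vector bundle on a dense invariant open subset of $\cX_r$, on which scalars act with weight $1$, has rank divisible by $r$. For $\cX_r\times\cX_r$ and weights $(-1,1)$, the rank is divisible by $r^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Reflect $\alpha$ down to a vector which is either a real coordinate root or in the fundamental region. By the choice of $\lambda$, Theorem~\ref{thm:cb}(3) applies at each step. The resulting Morita equivalence is given by tensoring with a finitely generated projective bimodule, so it acts on families of modules. It thus identifies the quotient stacks $[\cX_r/\GL(r\alpha)]$ on the two sides, compatibly with scalar automorphisms. We may therefore assume that $\alpha$ is such a vector.

If $\alpha$ is real, $\cX_r$ is a point. If $p(\alpha)\geq2$, the formula $p(r\alpha)=1+r^2(p(\alpha)-1)$ shows that Theorem~\ref{thm:cb}(2) applies to all $r\alpha$. This gives irreducibility and (1), since $\cX_r$ has larger dimension than any orbit.

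If $\alpha$ is isotropic, Theorem~\ref{thm:cb}(2) applies to $\cX_1$, so each $\cX_r$ is irreducible. For general $X,X'$, the module $X\oplus X'$ is a sum of $2r$ pairwise non-isomorphic simples. By \eqref{eq:ext} there are no extensions between different ones. It remains to treat a self-extension of $S\in\cX_1$. The scheme $\cX_1$ is smooth because all its points are simple, so the self-extension is the tangent vector of a curve $S(t)$ with $S(0)=S$. It is then the limit of
\[
\begin{pmatrix}S&(S(t)-S)/t\\0&S(t)\end{pmatrix}\simeq S\oplus S(t),
\]
and so lies in $\cX_2$.

In all cases, Theorems~\ref{thm:kac}(2) and~\ref{thm:cb}(1) show that a dense open subset of $\cX_r$ is an affine bundle over an open subset of $R(r\alpha)$. Part (2) follows from Lemma~\ref{lem:div}, applied to the diagonal subgroup $\GL_r\subseteq\GL(r\alpha)$. For the first assertion, take the other factor to be $\GL_1$.
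\end{proof}

By (2), the minimum of $\dim\Hom_Q(M,M')$ on $\cX_r\times\cX_r$ is $\mu_rr^2$ for an integer $\mu_r\ge0$. Taking direct sums shows that $\mu_{2r}\le\mu_r$, so $\mu_r$ is eventually constant. The idea of passing to multiples to stabilize generic homomorphism spaces is due to Crawley-Boevey \cite{CB96}.

For the rest of this section, $r$ is a level from which $\mu_r$ is constant, and $X_1,\dots,X_n$ is a general tuple in $\cX_r$, with $n$ as large as needed. We write $X_i=(M_i,y_i)$. We abbreviate $\Hom_Q(M_i,M_j)$ to $\Hom(i,j)$, and likewise for $N$, $D$ and the spaces $C^0,C^1,\bC$.

\begin{lemma}\label{lem:ideal}
Let $l\notin\{i,j\}$, where $i=j$ is allowed. The functors $\Hom_Q(M_l,-)$ and $\Hom_Q(-,M_l)$ are exact on every extension $0\to X_i\to\tX\to X_j\to0$ of $\Pi$-modules. Moreover
\[
\Hom(l,j)\,N(i,l)+N(l,j)\,\Hom(i,l)\subseteq D(i,j).
\]
\end{lemma}
\begin{proof}
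Both $\tX$ and $X_l\oplus X_l$ lie in $\cX_{2r}$. So $\Hom_Q(M_l,\tM)$ and $\Hom_Q(\tM,M_l)$ have dimension at least $2\mu_rr^2$, which forces exactness.

Let $z\in C^1(j,i)$ be liftable. By exactness, $z\xi$ is in the image of $\delta$ for each $\xi\in\Hom(l,j)$. Hence $\tr(\xi\eta z)=\tr(\eta z\xi)=0$ for $\eta\in N(i,l)$, and \eqref{eq:lift} gives $\xi\eta\in D(i,j)$. The other product is treated in the same way.
\end{proof}

\subsection{The filtration}
We define subrepresentations $0=F_0M\subseteq F_1M\subseteq\cdots$ for general $X=(M,y)\in\cX_r$. Suppose $F_{k-1}$ has been defined. For general $X,X_1,\dots,X_n$, let $S_n$ be the largest subrepresentation of $M$ such that
\[
\eta_a(S_n)\subseteq F_{k-1}M_j\qquad\text{for all } j\le n,\ \eta\in D(X,X_j),\ a\in Q_1.
\]
Its dimension does not increase with $n$, so it is constant from some $n_0$ on. The two halves of a general tuple $X_1,\dots,X_{2n_0}$ then define the same subrepresentation. This subrepresentation therefore depends only on $X$, and we call it $F_kM$. Note that $F_kM_i$ can be computed from any $n_0$ of the modules $X_j$ with $j\neq i$.

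The $F_kM$ form equivariant subbundles on a dense open subset of $\cX_r$. By Lemma~\ref{lem:generic}(2), their dimension vectors are divisible by $r$. The sequence is constant as soon as two consecutive terms agree, so it is constant from $s=\sum_v\alpha_v$ on.

\begin{prop}\label{prop:nilp}
We have $F_sM=M$.
\end{prop}
\begin{proof}
Let $c\geq2$, and choose $\eta_j\in D(j,j+1)$ for $j=1,\dots,c$, with indices read modulo $c$. Let $W$ be a closed path in the double of $Q$ which uses exactly $c$ reversed arrows. For $\eta\in\bC$, write $W(\eta)$ for its value on $M_1\oplus\dots\oplus M_c$ when $\eta$ is put on the reversed arrows. We first show that
\begin{equation}\label{eq:trace}
\tr W(\eta_1+\dots+\eta_c)=0.
\end{equation}

Put $\tilde y=\bigoplus y_j+\eta_1+\dots+\eta_{c-1}$, and let $\ell$ be the differential of $\tr W$ at $\tilde y$. A term contributing to $\ell(\eta_c)$ must pass through all $c$ summands, so it uses each $\eta_j$ exactly once. Thus the left side of \eqref{eq:trace} is $\ell(\eta_c)$.

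We prove that $\ell$ vanishes on $D(i,j)$ for $1\le i,j\le c$, by induction on $i-j$. If $i<j$, this holds because $\tilde y$ is block triangular. Let $i\geq j$ and $\xi\in\Hom(i,j)$. Since $\tr W$ is invariant under automorphisms of $\bigoplus M_j$, the form $\ell$ vanishes on
\[
[\tilde y,\xi]=[y,\xi]+\eta_j\xi-\xi\eta_{i-1},
\]
where the second term is omitted if $j=c$ and the third if $i=1$. When $i=j$, the last two terms are killed by $\ell$ by triangularity. When $i>j$, they lie in $D(i,j+1)$ and $D(i-1,j)$ by Lemma~\ref{lem:ideal}, and are killed by induction. Hence $\ell([y,\xi])=0$, and \eqref{eq:trace} follows.

The spaces $\Hom(j,j+1)$ form vector bundles over the open subset of $\cX_r^c$ where they all have minimal dimension. By continuity, \eqref{eq:trace} holds on this whole subset. In particular it holds for any cyclic sequence drawn from $X_1,\dots,X_n$ in which consecutive indices differ. Repeat such a sequence $f$ times and apply \eqref{eq:trace} to $W^f$. This shows that every power of $W(\eta_1+\dots+\eta_c)$ has trace zero. This matrix is therefore nilpotent. It is block diagonal, so each of its blocks has trace zero.

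Now consider products of maps $x_a$ and of components $\eta_a$ of elements of the spaces $D(i,j)$ with $i\neq j$, acting on $M_1\oplus\dots\oplus M_n$. Let $J$ be the span of the products with at least one factor of the second kind. It is closed under multiplication, and by the last paragraph all its elements have trace zero. So $J$ is nilpotent. The vectors of $M_i$ killed by $J^k$ form a subrepresentation, which lies in $F_kM_i$ by induction on $k$. Hence $F_kM_i=M_i$ for large $k$.
\end{proof}

\subsection{Behavior under extensions}
Let $\hX_r$ be the closure of the graph of $X\mapsto F$ in the product of $\cX_r$ with a flag variety. It is irreducible and maps onto $\cX_r$. By continuity, if $(X,F)$ and $(X',F')$ lie in $\hX_r$, then $F$ is a flag of subrepresentations of $M$, and
\begin{equation}\label{eq:lower}
D(X,X')\subseteq F^1\qquad\text{whenever}\quad\dim\Hom_Q(M,M')=\mu_rr^2 .
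\end{equation}

\begin{lemma}\label{lem:exact}
Let $0\to X_i\to\tX\to X_j\to0$ be an extension with $i\neq j$, and let $(\tX,\tF)\in\hX_{2r}$. Then $\tF_k\cap M_i\subseteq F_kM_i$, and the image of $\tF_k$ in $M_j$ lies in $F_kM_j$.
\end{lemma}
\begin{proof}
We use induction on $k$. Take distinct $l,l'\notin\{i,j\}$ and a point $(X_l\oplus X_{l'},\tF')\in\hX_{2r}$. By Lemma~\ref{lem:ideal}, we can apply \eqref{eq:lower} to $\tX$ and $X_l\oplus X_{l'}$. So $D(\tX,X_l)$ maps $\tF_k$ into $\tF'_{k-1}\cap M_l$, which lies in $F_{k-1}M_l$ by induction.

Each element of $D(j,l)$ pulls back to an element of $D(\tX,X_l)$. Each element of $D(i,l)$ is the restriction of one, again by Lemma~\ref{lem:ideal}. As $l\notin\{i,j\}$ was arbitrary, both inclusions follow from the definition of $F_k$.
\end{proof}

Thus the integer vectors $\frac1r\udim F_kM$ do not increase when $r$ is doubled. Call a level \emph{stable} if these vectors and $\mu_r$ keep the same values at all higher levels. Every sufficiently high level is stable. We obtain a flag type $w$ with sum $\alpha$ such that $F$ has type $rw$ at each stable level $r$. If $p(\alpha)\le1$, a general point of $\cX_r$ is a direct sum of general points of $\cX_1$, and our constructions commute with these sums. In that case the level $m=1$ is already stable.

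At a stable level the inclusions in Lemma~\ref{lem:exact} are equalities. In particular, the flag $\tF'$ in its proof is $F\oplus F$. Then \eqref{eq:lower} gives
\begin{equation}\label{eq:lowerext}
D(\tX,X_l)\subseteq F^1\quad\text{and}\quad D(X_l,\tX)\subseteq F^1\qquad\text{for }l\notin\{i,j\}.
\end{equation}
Call $z\in C^1(j,i)$ \emph{adapted} if it is the off-diagonal block of an extension $\tX$ with $(\tX,F\oplus F)\in\hX_{2r}$. Adapted elements lie in $F^0$. Since any $\tF$ induces $F$ on the submodule and on the quotient, it becomes $F\oplus F$ after a change of splitting. So every liftable element is adapted modulo the image of $\delta$.

\subsection{Rigidity}
For $i\neq j$, put $\cH(i,j)=\{\phi\in C^0(i,j)\mid\delta\phi\in F^0\}$. The next result is the central step of the proof.

\begin{prop}\label{prop:rigid}
At a stable level, $\cH(i,j)=F^0C^0(i,j)$ for $i\neq j$. Consequently, every element of $F^0C^1(j,i)$ is adapted, and
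\begin{equation}\label{eq:e}
e(M_j,M_i)=\dim\Ext^1_Q(M_j,M_i)-\dim D(i,j).
\end{equation}
\end{prop}
\begin{proof}
Since $D(i,j)\subseteq F^1$, each $z\in F^0C^1(j,i)$ is liftable. Hence
\begin{equation}\label{eq:split}
z=z_0+\delta\psi\qquad\text{with $z_0$ adapted and }\psi\in\cH(j,i).
\end{equation}

We first claim that, for distinct $i,j,l$,
\begin{equation}\label{eq:orth}
\text{each adapted }z_0\in C^1(j,i)\text{ annihilates }D(l,j)\,\cH(i,l)+\cH(l,j)\,D(i,l).
\end{equation}
Let $\eta\in D(l,j)$ and $\phi\in\cH(i,l)$. By Lemma~\ref{lem:ideal}, $\eta$ lifts to an element of $D(X_l,\tX)$. Its other component $\eta_1\in\bC(l,i)$ lies in $F^1$ by \eqref{eq:lowerext}, and satisfies $\partial\eta_1+\sum_a (z_0)_a\eta_a=0$. Therefore
\[
\tr(\eta\phi z_0)=-\tr((\partial\eta_1)\phi)=\tr(\eta_1\,\delta\phi)=0.
\]
Similarly, $\eta'\in D(i,l)$ extends to an element of $D(\tX,X_l)$, whose other component $\eta_2\in F^1$ satisfies $\partial\eta_2=\sum_a\eta'_a(z_0)_a$. For $\phi'\in\cH(l,j)$ we get $\tr(\phi'\eta'z_0)=-\tr(\eta_2\,\delta\phi')=0$. This proves \eqref{eq:orth}.

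Next, if $\phi\in\cH(i,l)$, then $\phi(F_kM_i)+F_kM_l$ is a subrepresentation of $M_l$. By the definition of $F_k$,
\begin{equation}\label{eq:test}
\text{if $D(l,j)\phi$ maps $F_k$ into $F_{k-1}$ for all $j\notin\{i,l\}$, then $\phi(F_k)\subseteq F_k$.}
\end{equation}

We now show that the order of the factors in a product can be exchanged: for distinct $i,j,l$,
\begin{equation}\label{eq:swap}
D(l,j)\,\cH(i,l)\subseteq F^1\bC(i,j)+\sum_{l'\notin\{i,j\}}\cH(l',j)\,D(i,l').
\end{equation}
Let $z\in C^1(j,i)$ annihilate the right side. Then $z\in F^0$, so we can write $z=z_0+\delta\psi$ as in \eqref{eq:split}. Take $\phi'\in\cH(l',j)$ and $\eta'\in D(i,l')$. By \eqref{eq:orth}, $\delta\psi$ annihilates $\phi'\eta'$. As $\partial(\phi'\eta')=\sum_a(\delta\phi')_a\eta'_a$, formula \eqref{eq:adjoint} gives
\[
0=\tr(\phi'\eta'\,\delta\psi)=-\tr(\eta'\psi\,\delta\phi').
\]
Thus $\eta'\psi$ annihilates $\delta\cH(l',j)$. It also annihilates the adapted elements of $C^1(l',j)$, by \eqref{eq:orth}. By \eqref{eq:split} it annihilates all of $F^0C^1(l',j)$, so $\eta'\psi\in F^1$. This holds for all $l'$ and $\eta'$, and \eqref{eq:test} gives $\psi\in F^0$.

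Now let $\eta\in D(l,j)$ and $\phi\in\cH(i,l)$. Then $\partial(\eta\phi)=\sum_a\eta_a(\delta\phi)_a$ lies in $F^1$, so $\eta\phi$ annihilates $\delta\psi$. It annihilates $z_0$ by \eqref{eq:orth}, and hence it annihilates $z$. This proves \eqref{eq:swap}.

Suppose that all the spaces $\cH(i,j)$ map $F_{k-1}$ into $F_{k-1}$, as is clear for $k=1$. Then the right side of \eqref{eq:swap} maps $F_k$ into $F_{k-1}$, and so does the left side. By \eqref{eq:test}, all the spaces $\cH(i,l)$ map $F_k$ into $F_k$. The first assertion follows by induction.

The change of splitting $\psi$ in \eqref{eq:split} therefore preserves $F\oplus F$, so $z$ is adapted. Also, the map $F^0C^1(j,i)/\delta F^0C^0(j,i)\to\Ext^1_Q(M_j,M_i)$ is injective. Its image consists of the liftable classes, so \eqref{eq:e} follows from \eqref{eq:lift}.
\end{proof}

\section{The Generic Indecomposable}\label{sect:main}

We now show that $u=mw$ has the properties stated in the introduction.

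\subsection{Indecomposability}

\begin{lemma}\label{lem:finite}
The map $\pi_{hw}$ is generically finite for every $h\geq1$.
\end{lemma}
\begin{proof}
Fix a stable level $r$, and let $M=M_1\oplus\dots\oplus M_{nh}$ with its direct sum flag. The tangent space at this flag to the fiber of $\pi_{nrhw}$ is $\{\phi\in C^0(M,M)\mid\delta\phi\in F^0\}/F^0C^0(M,M)$. By Proposition~\ref{prop:rigid} only the diagonal blocks contribute, so its dimension is $O(n)$. Apply Lemma~\ref{lem:scale} to $hw$.
\end{proof}

The next lemma transfers information from generic $\Pi$-modules to arbitrary filtered representations.

\begin{lemma}\label{lem:transfer}
Let $\alpha$ be imaginary, and let $h$ be any level.
\begin{enumerate}
\item For all $M,M'\in R(hw)$ we have $e(M,M')\geq p(h\alpha)-1$.
\item Suppose $M\in R(hw)$ has a filtered direct summand $A$ which is indecomposable as a representation and satisfies $e(A,M)=e(M,A)=0$. Then $p(\alpha)\geq2$ and $\udim A\in\Z\alpha$.
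\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $M$ and $M'$ by direct sums of copies of themselves, we may assume that $h=r$ is stable. Let $Z_r\subseteq R(rw)$ be the closure of the set of representations underlying those points of $\hX_r$ whose flag is the standard one. It is irreducible, since $\hX_r$ is irreducible and $P(rw)$ is connected.

Identify $R(nrw)$ with $R(rw)\otimes\Mat_n$. Proposition~\ref{prop:rigid} shows that
\[
\begin{pmatrix}x&z\\0&x'\end{pmatrix}\in Z_{2r}\qquad\text{for all }z\in R(rw),
\]
when $x,x'\in Z_r$ are general. By continuity this holds for all $x,x'\in Z_r$. By induction, if $n$ is a power of $2$, then $Z_{nr}$ contains every upper triangular $n\times n$ matrix with entries in $R(rw)$ and diagonal entries in $Z_r$.

Let $x(t)$ be a parametrized line in $R(rw)$ with $x(0)\in Z_r$ and $x(1)=M$. Substituting the nilpotent Jordan block $J_n$ for $t$, we obtain a point $x(J_n)\in Z_{nr}$. Choose $x'(t)$ for $M'$ in the same way.

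(1) By Lemma~\ref{lem:generic}(1), $\dim D(i,j)=\mu_rr^2=\dim\Hom(j,i)$. So \eqref{eq:e} says that the general value of $e$ on $Z_r\times Z_r$ is $-\langle r\alpha,r\alpha\rangle=p(r\alpha)-1$. Applying this at level $nr$, and using semicontinuity, we get
\[
e(x(J_n),x'(J_n))\geq n^2(p(r\alpha)-1).
\]
Let $E$ be the cokernel of $\delta\colon F^0C^0\to F^0C^1$ for the pair $x(t),x'(t')$, as a module over $\C[t,t']$. The left side above is $\dim E/(t^n,t'^n)E=n^2\rank E+O(n)$. Since $\rank E\le e(M,M')$, part (1) follows.

(2) For a filtered representation $B$, consider the pairing $(\phi,\psi)\mapsto\tr(\psi\phi)$ on $F^0C^0(A,B)\times F^0C^0(B,A)$. Let $\rho(B)$ be its rank on pairs of homomorphisms of representations. If $\rho(B)>0$, then some composite $A\to B\to A$ is not nilpotent, so $A$ is a direct summand of $B$. The map
\begin{align*}
\Theta(B)\colon F^0C^0(A,B)\oplus F^0C^1(B,A)^*&\longrightarrow F^0C^0(B,A)^*\oplus F^0C^1(A,B),\\
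(\phi,\omega)&\longmapsto(\tr(-\circ\phi)+\delta^*\omega,\ \delta\phi)
\end{align*}
has rank $\rho(B)$ plus the ranks of the two maps $\delta$. Therefore
\[
\nu(B):=\rho(B)-e(A,B)-e(B,A)=\rank\Theta(B)-\dim F^0C^1(A,B)-\dim F^0C^1(B,A)
\]
is lower semicontinuous. By hypothesis $\nu(M)>0$.

The matrix $\Theta(x(J_n))$ is obtained from $\Theta(x(t))$ by substituting $J_n$ for $t$. Using the Smith normal form, we find that $\nu(x(J_n))\geq n\nu(M)-O(1)$. So for large $n$, the function $\nu$ is positive at a general point of $Z_{nr}$. Hence $A$ is a summand of the representation underlying a general point of $\cX_{nr}$. Theorem~\ref{thm:cb}(1) gives $\udim A\in\Z\alpha$.

If $\alpha$ were isotropic, the Krull--Schmidt theorem would show that a general point of $\cX_1$ is a lift of a representation isomorphic to $A$. The lifts of $A$ form an affine space of dimension $\dim\Ext^1_Q(A,A)$, which is the codimension of the orbit of $A$. This would give $\dim\cX_1=\dim R(\alpha)$, contrary to Theorem~\ref{thm:cb}(2).
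\end{proof}

\begin{theorem}\label{thm:a}
A general point of $R(mw)$ is indecomposable, and $\pi_{mw}$ is birational onto $Y_{\dd}$.
\end{theorem}
\begin{proof}
Let $h$ be any level if $p(\alpha)\geq2$, and let $h=1$ otherwise. We first show that a general point of $R(hw)$ is indecomposable and that $\pi_{hw}$ has image $Y_{h\alpha}$.

Suppose $\alpha$ is real. All points of $\cX_1$ are isomorphic to one simple module $X=(M,y)$, with $M$ indecomposable. Both $D(X,X)$ and $\Ext^1_Q(M,M)$ have dimension $\dim\End M-1$. So \eqref{eq:e} gives $e(M,M)=0$, and the $P(w)$-orbit of $M$ is dense in $R(w)$.

Suppose $\alpha$ is imaginary. By Lemma~\ref{lem:finite}, we can decompose $hw=v_1+\dots+v_b$ as in Lemma~\ref{lem:decomp}. Take general $A_j,A'_j\in R(v_j)$, and let $\gamma_j=\udim A_j$. Lemma~\ref{lem:transfer}(1), applied to $\bigoplus A_j$ and $\bigoplus A'_j$, gives
\begin{equation}\label{eq:sum}
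p(h\alpha)-1\le\sum_j e(A_j,A'_j).
\end{equation}

If $e(A_j,A_j)>0$, choose $z\in F^0C^1(A_j,A_j)$ outside $\delta F^0C^0(A_j,A_j)$. For the pair $(A_j,A_j+tz)$, the map $\delta$ sends the identity to $tz$. Its rank on $F^0C^0$ is therefore larger for general $t$ than for $t=0$. With Lemma~\ref{lem:decomp}(2), this gives
\begin{equation}\label{eq:drop}
0\le e(A_j,A'_j)\le e(A_j,A_j)-1\le p(\gamma_j)-1.
\end{equation}
If instead $e(A_j,A_j)=0$, then $e(A_j,A'_j)=0$, and Lemma~\ref{lem:transfer}(2) shows that $p(\alpha)\ge2$ and $\gamma_j\in\Z\alpha$.

In both cases $\gamma_j$ is imaginary and $e(A_j,A'_j)\le p(\gamma_j)-1$. By \eqref{eq:sum} and Lemma~\ref{lem:roots}, we have $b=1$. The second case then contradicts \eqref{eq:sum}. So \eqref{eq:sum} and \eqref{eq:drop} give $e(A_1,A_1)=p(h\alpha)$, and the image of $\pi_{hw}$ is $Y_{h\alpha}$.

For birationality, take $h$ as above and stable. Then $\cX_h$ consists of all $\Pi$-modules of dimension vector $h\alpha$. Its general point has a flag of type $hw$, and a general point of $Y_{h\alpha}$ has a lift. So $\cX_h$ maps dominantly to $Y_{h\alpha}$. This map is generically an affine bundle, so $\C(Y_{h\alpha})$ is algebraically closed in $\C(\cX_h)$. The rational map $X\mapsto(M,F)$ factors it through the generically finite map $\pi_{hw}$, which must therefore be birational. By Lemma~\ref{lem:scale}, so is $\pi_{mw}$.
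\end{proof}

The following completes the proof of part (a) of the main theorem.

\begin{prop}\label{prop:fields}
Let $u=mw$. Over any algebraically closed field $K$, a general point of $R(u)$ is indecomposable, and $\pi_u$ is generically finite with image $Y_{\dd}$.
\end{prop}
\begin{proof}
The projective map $\pi_u$ is defined over $\Z$. Its image is an integral scheme dominating $\operatorname{Spec}\Z$, so its nonempty fibers all have the same dimension. Hence $\pi_u$ is generically finite over $K$.

Suppose a general point over $K$ were decomposable. Lemma~\ref{lem:decomp} would give nonzero flag types with $u=v+v'$, and points $A\in R(v)$, $A'\in R(v')$ with $e(A,A')=e(A',A)=0$. This says that two matrices with entries in a polynomial ring over $\Z$ are surjective at some $K$-point. They are then surjective at a general complex point, where $P(u)\times R(v)\times R(v')\to R(u)$ is consequently submersive. This contradicts Theorem~\ref{thm:a}.

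Finally, by semicontinuity the general value of $e(M,M)$ over $K$ is at least its value $p(\dd)$ over $\C$. Apply Lemma~\ref{lem:decomp}(2).
\end{proof}

\subsection{The tree normal form}
For part (b), we run Belitskii's reduction algorithm \cite{Bel00,Ser00} on the generic point of $R(u)$. Since this point has independent entries, only the generic case of each step occurs.

\begin{theorem}
Let $K$ be algebraically closed and $u=mw$. There are a zero-one point $x_T\in R(u)$, whose nonzero entries form a spanning tree on the basis, and matrix units $E_1,\dots,E_{p(\dd)}\in R(u)$ in other positions, such that the $P(u)$-orbits of the points $x_T+\sum_j t_jE_j$ fill a dense subset of $R(u)$.
\end{theorem}
\begin{proof}
Let $x$ be the generic point of $R(u)$, over an algebraic closure of $K(R(u))$. We conjugate it in stages. At each stage the basis at each vertex is cut into consecutive \emph{strips}, and the strips are grouped into classes of strips of equal size. Some blocks of the matrices $x_a$ are \emph{reduced}, and every block below or to the left of a reduced block is reduced. Let $\Lambda$ be the algebra of block upper triangular $g\in\fp$ such that $gx-xg$ vanishes on the reduced blocks. We maintain the following conditions.
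\begin{enumerate}
\item[(i)] $\Lambda=\Lambda_0\oplus\Lambda_+$, where $\Lambda_+$ is strictly block upper triangular and $\Lambda_0$ consists of all block diagonal matrices with equal blocks on strips in the same class.
\item[(ii)] Each reduced entry is $0$, $1$ or a \emph{parameter}. The parameters and the unreduced entries are algebraically independent over $K$. Their total number is $\dim R(u)-\dim\fp+\dim\Lambda$.
\item[(iii)] The entries $1$ form a forest on the basis. Each component consists of the $c$th vectors of all strips in one class, for some $c$.
\end{enumerate}
Initially the strips are the steps of the flag, each in its own class, and the reduced blocks are those vanishing on $R(u)$.

Choose an unreduced block $B$, with row strip $I$ and column strip $J$, such that all blocks below it or to its left are reduced. For $g=g_0+g_+\in\Lambda$, the corresponding block of $gx-xg$ is $g_{II}B-Bg_{JJ}+\sigma(g_+)$, where $\sigma$ is linear and depends only on reduced entries. The map $\sigma$ is a homomorphism of $\Lambda_0$-bimodules with simple target, so it is zero or surjective. There are three cases.

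If $\sigma$ is surjective, conjugate by an element of $1+\Lambda_+$ to make $B=0$. The new $\Lambda_+$ is $\ker\sigma$.

If $\sigma=0$ and $I,J$ are in different classes, use $\Lambda_0$ to bring $B$ to the form $(0\ \ 1)$ or $\binom{1}{0}$, with $1$ an identity matrix. Cut all strips of the class with larger strips accordingly, and merge the two classes joined by this identity matrix.

If $\sigma=0$ and $I,J$ are in the same class, use $\Lambda_0$ to diagonalize $B$. Its eigenvalues are algebraically independent, and they become new parameters. Cut the strips of this class into single vectors, grouped by position.

In each case (i) and (iii) are preserved, and $\dim\Lambda$ falls by the number of entries of $B$ minus the number of new parameters. The conjugation acts on the remaining unreduced entries by an invertible affine map. Its coefficients are algebraic over the field generated by $B$ and the old parameters. Thus (ii) is preserved too.

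When all blocks are reduced, $\Lambda\subseteq\End(x)$, which is local by Proposition~\ref{prop:fields}. So $\Lambda_0$ consists of scalars, and the forest is a spanning tree by (iii). By (ii) and Lemma~\ref{lem:decomp}(2), there are at most $e(x,x)=p(\dd)$ parameters. The orbits of the resulting family are dense, because they contain the generic point. There cannot be fewer than $p(\dd)$ parameters, by the definition of $Y_{\dd}$.
\end{proof}

\subsection{The birational classification}
By Theorem~\ref{thm:a}, $\C(Y_{\dd})^{\GL(\dd)}=\C(R(u))^{P(u)}$. We compute this field by a Euclidean algorithm in the spirit of \cite{Sch01}. We use two standard facts from invariant theory (see \cite{PV94}). The rational quotient by a unipotent group has a rational section. An equivariant affine bundle over a generically free action is equivariantly birational to the product of the base with an affine space carrying the trivial action; this is the \emph{no-name lemma}.

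Let $H=L\ltimes U$, where $L=\prod_j\GL(E_j)$ with each $E_j\neq0$, and $U$ is unipotent. The group $H$ acts on each $\Hom(E_i,E_j)$ through $L$. A \emph{tower} for $H$ is a sequence of $H$-varieties $B_0,B_1,\dots,B_c=B$ with the following properties. The variety $B_0$ is a point. Each $B_k$ is equivariantly birational to an affine bundle over a dense invariant open subset of $B_{k-1}$. The associated vector bundle, called the $k$th \emph{layer}, is an equivariant subquotient of the trivial bundle with fiber some $\Hom(E_i,E_j)$. A nonzero layer is a \emph{loop} if $i=j$ and an \emph{edge} otherwise.

\begin{prop}\label{prop:tower}
Let $B$ be the top of a tower, and suppose that the stabilizer of a general point of $B$ has rank one. Put $m=\gcd_j(\dim E_j)$. Then $\C(B)^H$ is purely transcendental over a field $K_m$ depending only on $m$, and $K_1=\C$.
\end{prop}
\begin{proof}
We describe two moves which preserve $\C(B)^H$, the number $m$, and the rank of a general stabilizer.

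The first move removes $U$. For general $b\in B_{k-1}$, the stabilizer $U_b$ acts trivially on the $k$th layer. It therefore acts on the fiber over $b$ by translations, through a linear subspace. These subspaces generically form an equivariant subbundle. Dividing by it gives an affine bundle with the same $U$-invariant rational functions as $B_k$, on whose fibers the groups $U_b$ act trivially. Using a rational section, we see that this bundle descends to the rational quotient $B_{k-1}/U$. The two subspaces of $\Hom(E_i,E_j)$ defining its layer are constant on $U$-orbits, so they descend as well. Hence the quotients $B_k/U$ form a tower for $L$.

The second move applies when $U=1$ and there is an edge. Let the first edge be the $k$th layer, a subquotient of $\Hom(E_i,E_j)$. The center of $L$ acts trivially on all earlier layers. Since a torus cannot act by nonzero translations, it acts trivially on $B_{k-1}$. By Lemma~\ref{lem:div}, the $k$th layer is all of $\Hom(E_i,E_j)$. The center has a unique fixed point in each fiber, so $B_k$ is birational to $B_{k-1}\times\Hom(E_i,E_j)$.

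Let $H'$ be the stabilizer of a point in the dense orbit of $\Hom(E_i,E_j)$, and let $B'$ be the fiber of $B$ over this point. Then $\C(B)^L=\C(B')^{H'}$. The group $H'$ is a semidirect product of the kind considered above. In its Levi factor, $E_i$ and $E_j$ are replaced by spaces of dimensions
\[
\min(\dim E_i,\dim E_j)\qquad\text{and}\qquad|\dim E_i-\dim E_j|,
\]
the latter omitted if zero. Each old space has an $H'$-stable filtration whose factors are new spaces. These induce filtrations of the layers, and so $B'$ is the top of a tower for $H'$.

The second move decreases $\sum_j\dim E_j$. So after finitely many moves, $U=1$ and all nonzero layers are loops. The center of $L$ then acts trivially, and the rank condition forces $L=\GL_m$. If $m=1$, the action is trivial and $B$ is rational.

Let $m>1$. The first stage with a nontrivial action is birational to the product of $\mathfrak{sl}_m$ and an affine space with trivial action. Restrict to the part of the tower over the diagonal subalgebra $\mathfrak t\subseteq\mathfrak{sl}_m$. This does not change the field of invariants, provided we replace $\GL_m$ by the normalizer $G=T\rtimes\mathfrak S_m$ of the diagonal torus $T$.

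As long as $T$ acts trivially, the no-name lemma for $\mathfrak S_m$ shows that each stage only adds an affine factor with trivial action. By the rank condition, some stage has a nontrivial action of $T$. The layer of the first such stage contains a root space. It then contains all of them, since $\mathfrak S_m$ permutes the roots transitively. This stage is therefore the product of its $T$-fixed part with the space $O$ of matrices with zero diagonal. The fixed part is an affine bundle of the kind just treated.

Finally, $G/\C^*$ acts generically freely on $\mathfrak t\times O$. By the no-name lemma, the remaining stages only add affine factors with trivial action. So we may take $K_m=\C(\mathfrak t\times O)^G$.
\end{proof}

\begin{theorem}
We have $\C(Y_{\dd})^{\GL(\dd)}\simeq\C(\Mat_m^{\,p(\alpha)})^{\GL_m}$.
\end{theorem}
\begin{proof}
A composition series of $R(u)$ as a $\fp$-bimodule makes it the top of a tower for $P(u)$. The dimensions of the $E_j$ are the nonzero entries of $u=mw$. Their greatest common divisor is $m$, because $w$ has the indivisible sum $\alpha$. A general stabilizer has rank one, because a general point is indecomposable.

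The space $\Mat_m^{\,p(\alpha)}$ is the top of a tower for $\GL_m$. Its general stabilizer also has rank one, since $m=1$ or $p(\alpha)\geq2$. By Proposition~\ref{prop:tower}, both fields are purely transcendental over $K_m$. Both have transcendence degree $p(\dd)=1+m^2(p(\alpha)-1)$ over $\C$, so they are isomorphic.
\end{proof}

\section{Examples and Questions}

\subsection{Two examples}
The flag type determines the dimension of the generic endomorphism ring. Indeed, $\dim\fp-\dim R(u)=\sum_{k\geq l}\langle u_k,u_l\rangle$, so the equality $e(M,M)=p(\dd)$ becomes
\begin{equation}\label{eq:end}
\dim\End M=1-\sum_{k<l}\langle u_k,u_l\rangle\qquad\text{for general }M\in Y_{\dd}.
\end{equation}

\begin{example}
Let $Q$ be $1\rightrightarrows2\rightrightarrows3$, with arrows $a_1,a_2$ followed by $b_1,b_2$. The vector $\dd=(1,3,1)$ is an imaginary root with $p(\dd)=2$. For a general representation the matrix $(b_ia_j)$ is invertible, and the simple representation at vertex $2$ splits off. So $\dd$ is not a Schur root.

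Here we can take $u=((0,1,0),(1,1,1),(0,1,0))$, and $Y_{\dd}$ is the hypersurface $\det(b_ia_j)=0$. A tree normal form is
\[
a_1=\begin{pmatrix}0\\1\\0\end{pmatrix},\qquad a_2=\begin{pmatrix}1\\t_1\\0\end{pmatrix},\qquad b_1=\begin{pmatrix}0&1&0\end{pmatrix},\qquad b_2=\begin{pmatrix}0&t_2&1\end{pmatrix}.
\]
The four entries $1$ form a tree on the five basis vectors. The parameters can be read off from $(b_ia_j)=\left(\begin{smallmatrix}1&t_1\\t_2&t_1t_2\end{smallmatrix}\right)$, which is an invariant up to scale. Formula \eqref{eq:end} gives $\dim\End M=2$. The nilpotent endomorphism sends the third basis vector at vertex $2$ to the first.
\end{example}

\begin{example}\label{ex:jordan}
Let $Q$ have one vertex and one loop, and let $\dd=2$, which is twice an isotropic root. The indecomposables are the Jordan blocks. A general block triangular matrix is diagonalizable, so part (a) of the main theorem fails. Part (b) fails too, since a matrix with only one nonzero diagonal entry and one nonzero off-diagonal entry has distinct eigenvalues, while a matrix with zero diagonal has trace zero.
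\end{example}

\subsection{Questions}
Only finitely many flag types have a given sum, so $u$ can be found by a finite search. Our construction gives no formula for it.

\begin{question}
Can a flag type as in the main theorem be computed directly from a sequence of reflections taking $\alpha$ to the fundamental region?
\end{question}

In the first example, the normal form stays indecomposable when all its parameters are zero. Our proof controls only general values of the parameters. At special values, a representation may have endomorphisms which do not preserve the flag.

\begin{question}
Can the tree normal form always be chosen so that $x_T$ is indecomposable?
\end{question}

A positive answer would produce a tree module for every root covered by the main theorem, as asked by Ringel \cite{Rin98}. It would also place that module at the origin of the largest family of indecomposables, as suggested by the examples of \cite{Kin13}.

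\end{document}
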